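# A hidden control parameter for weak chaos in fractional dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cascade of bifurcations type trajectory (CBTT), a single orbit of a fractional map doubles its period although no parameter changes. We identify the quantity that does change in the Riemann-Liouville fractional standard map (RLFSM) of any order $1<\alpha<2$. During every long trapping in narrow bands, the memory acts as a slowly varying torque. This torque is an explicit average of the earlier kicks, and it can be read from the time series with a proven error bound. We also prove that trajectories which double their period in time exist for every $\alpha$ and every $K\ge7$, as well as at $(\alpha,K)=(1.65,4.5)$, and we find their limiting shape. Finally, we evaluate the Hurst exponent and the recurrence time entropy on trapped trajectories. The Hurst exponent can be close to $0$ or to $1$ on stable regular motion.

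## I. Introduction

Fractional maps describe periodically kicked systems with power-law memory. Their best-known peculiarity is the CBTT, found numerically in the RLFSM by Edelman and Tarasov [1]. An orbit leaves the chaotic sea, collapses onto a few thin bands, and traces a bifurcation diagram as time passes. The phenomenon has been surveyed extensively [2,3], and Refs. [1,3] leave its origin open. Analytical work has concentrated on the limit $n\to\infty$, where there are equations for the asymptotic cycles and their bifurcations in $K$ [2,4,5].

Borin, Szezech and Sales [6] compared these trappings with stickiness in Hamiltonian systems. At $(\alpha,K)=(1.65,4.5)$ they computed the finite-time Hurst exponent $H$ and the recurrence time entropy $S_{\rm RT}$. They associated low, intermediate and high values with periodic, weakly chaotic and strongly chaotic motion. The recurrence approach has since been applied to Hamiltonian flows [7]. These results are numerical, and they do not say what drives the cascade.

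In this paper we give a characterization with proofs. Theorem 1 shows that every long trapping is a slow passage through one family of autonomous systems. It gives the parameter of that family exactly, together with an estimator based on the time series. Theorem 2 constructs exact trajectories that bifurcate. To our knowledge, this is the first existence proof of that behavior in the RLFSM. Theorem 3 gives the limits of $H$ and $S_{\rm RT}$ on the constructed trajectories. Theorem 1 applies at every level of a cascade, whereas Theorem 2 covers the first doubling and the motion up to the threshold of the second.

Section II defines the quantifiers and fixes notation. Section III studies the memory kernel and the map under an external torque. Section IV contains the three theorems, and Section V concludes.

## II. Methods

### A. Hurst exponent

Divide a window of length $T=2^J\ge4$ into blocks of length $\ell=2,4,\dots,T$. In each block, divide the range of the cumulative deviations from the mean by the standard deviation. Let $(R/S)_\ell$ be the average over blocks. Then $H$ is the least-squares slope of $\ln(R/S)_\ell$ against $\ln\ell$. It is invariant under affine changes of the signal and continuous at signals with no constant block.

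An alternating signal has $(R/S)_\ell=1$, so $H=0$. For the linear signal $x_i=i$, the cumulative deviations are $i(i-\ell)/2$, so
$$(R/S)_\ell=\tfrac{\sqrt3}{4}\,\ell\,(1-\ell^{-2})^{-1/2}.$$
We call the resulting slope $H_T$. It tends to $1$ as $T\to\infty$.

### B. Recurrence time entropy

Two times are recurrent if their values differ by at most one tenth of the standard deviation of the window. The entropy $S_{\rm RT}$ is the Shannon entropy of the lengths of the white vertical lines in the recurrence plot, with border lines excluded [6]. We set it to zero if there are no such lines. It vanishes for monotone signals and for signals close to an alternating one.

It need not vanish for periodic signals. Take period four, and suppose that the two values at even times are the only distinct values within the threshold. The plot has about $T^2/4$ white lines of length $1$ and $T^2/8$ of length $3$. Hence $S_{\rm RT}\to\ln3-\frac23\ln2$.

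### C. Sequences with long memory

Throughout,
$$1<\alpha<2,\qquad\beta=\alpha-1,\qquad\Gamma=\Gamma(\alpha),\qquad a=2^\beta\Gamma,$$
and $\gamma\in(1,\alpha)$ is fixed. We write $\Delta y_n=y_{n+1}-y_n$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such constants.

We use the weighted Wiener lemma [8]. If a matrix power series $\sum_{j\ge0}M_jz^j$ satisfies $\sum(1+j)^\gamma\|M_j\|<\infty$ and is invertible for $|z|\le1$, then its inverse has the same summability. Since inversion is continuous, the bound is uniform on compact families.

## III. The Riemann-Liouville fractional standard map

### A. The memory kernel

With $V_j=j^\beta-(j-1)^\beta$ and $x_0=0$, the RLFSM is
$$p_{n+1}=p_n-K\sin x_n,\qquad x_{n+1}=\frac1\Gamma\sum_{i=0}^np_{i+1}V_{n-i+1}.\tag{1}$$
We keep $x_n$ on the real line. Define the kicks $f_0=p_0$ and $f_n=-K\sin x_n$ for $n\ge1$, and put $x_n=f_n=0$ for $n<0$. Then $\Gamma x_n=\sum_{k<n}(n-k)^\beta f_k$, so
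$$\Gamma\Delta^2x_{n-1}=f_n-\sum_{j\ge1}q_jf_{n-j},\qquad q_j=V_j-V_{j+1}.\tag{2}$$
The $q_j$ are positive and sum to one. Let $Q(z)=\sum q_jz^j$, and define the renewal sequence $u_j$ by $\sum_{j\ge0} u_jz^j=1/(1-Q(z))$.

The next lemma is an instance of Kaluza's theorem [9]. Related positivity properties are used for fractional difference schemes in Ref. [10].

**Lemma 1.** *There is a probability measure $\nu$ on $[0,1]$ such that*
$$u_j=\int t^j\,d\nu,\qquad u_j\sim\frac{\sin\pi\beta}{\pi\beta}j^{-\beta},\qquad|\Delta^ru_j|\le C_rj^{-\beta-r}.\tag{3}$$

*Proof.* Since $j^\beta$ is a constant multiple of $\int_0^\infty(1-e^{-js})s^{-1-\beta}ds$, we have $q_j=\int t^{j-1}d\mu$ for a positive measure $\mu$ on $(0,1)$. The function
$$w(1-Q(1/w))=w-q_1-\int\frac{t\,d\mu}{w-t}$$
preserves the upper half-plane, is asymptotic to $w$, and has no real zero outside $[0,1]$. Its reciprocal $\sum u_jw^{-j-1}$ is therefore the Cauchy transform of a probability measure on $[0,1]$.

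As $z\uparrow1$, $1-Q(z)\sim\Gamma\cdot(1-z)^{1-\beta}$. Karamata's theorem for monotone sequences [11] gives the asymptotics of $u_j$. Finally, $|\Delta^ru_j|=\int t^j(1-t)^rd\nu\le C_rj^{-r}u_{\lfloor j/2\rfloor}$. ∎

Solving (2) for $f$ gives $f_n=\Gamma\sum_ju_j\Delta^2x_{n-1-j}=(Dx)_n$, where
$$(Dy)_n=\Gamma y_{n+1}-ay_n+\sum_{j\ge1}d_jy_{n-j},\qquad d_j=\Gamma\Delta^2u_{j-1}.\tag{4}$$
Here $0<d_j\le Cj^{-1-\alpha}$ and $\sum d_j=a-\Gamma$. The operator $D$ is defined on sequences of at most linear growth, and it annihilates affine ones.

For $0<|z|\le1$, it multiplies the sequence $z^{-n}$ by
$$D(z)=\Gamma\int\frac{(1-z)^2}{z(1-tz)}\,d\nu.$$
Partial fractions give
$$\operatorname{Im}D(z)=-b(z)\operatorname{Im}z,\qquad b(z)=\Gamma\int\Big[\frac1{|z|^2}-\frac{(1-t)^2}{|1-tz|^2}\Big]d\nu,\tag{5}$$
and $b(z)>0$ for nonreal $z$. They also give
$$D(z)+\mathcal K(\lambda)=(z^{-1}+\lambda)\,\mathcal E_\lambda(z),\tag{6}$$
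where
$$\mathcal K(\lambda)=\Gamma\int\frac{(1+\lambda)^2}{\lambda+t}d\nu,\qquad\mathcal E_\lambda(z)=\Gamma\Big[1+\int\frac{(1-t)^2z\,d\nu}{(\lambda+t)(1-tz)}\Big].$$
For some $\lambda_0<1$ and all $\lambda\ge\lambda_0$, we have $\mathcal K'(\lambda)>0$ and $\int(1-t)(\lambda+t)^{-1}d\nu<1$. The second inequality shows that $\mathcal E_\lambda$ has no zero in the closed disc.

The number $K_c=\mathcal K(1)=-D(-1)$ is the stability threshold of Ref. [1]. By (4), $K_c\le2a$.

### B. The map with a constant torque

We call
$$(Dx)_n+K\sin x_n=F,\qquad n\in\mathbb Z,\tag{7}$$
the *frozen map* with torque $F$. A *cycle* of period $m$ is a solution for which $x_{n+m}-x_n$ is a constant multiple of $2\pi$. It is *stable* if the linearized equation has no nonzero solution with $w_{n+m}=\zeta w_n$ and $|\zeta|\ge1$. The asymptotic sinks of Refs. [1,2] correspond to $F=0$.

Put $F_1=\sqrt{K^2-K_c^2}$ and $\varphi(\xi,F)=\arcsin\big(F/(K\cos\xi)\big)$.

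**Proposition 1.** *Let $K>\pi a$.*

*(i) For $0\le F<K$, the fixed point $\arcsin(F/K)$ is stable if and only if $F>F_1$.*

*(ii) For $0<\xi<\pi/2$, let*
$$A=K_c\,\xi\cot\xi,\qquad B=\sqrt{K^2\sin^2\xi-K_c^2\xi^2},\qquad F=B\cot\xi.\tag{8}$$
*Then $F$ decreases from $F_1$ to $0$; we denote its inverse by $\xi_+(F)$. The sequence $\varphi(\xi,F)+(-1)^n\xi$ is a cycle, and it is stable if and only if $B<|D(i)+A|$.*

*(iii) This cycle is stable on an interval $F_2<F<F_1$ with $F_2>0$. At $F_2$ it has the multiplier $-1$.*

*Proof.* By (5), $D$ is real only on the real axis. Its values are $[0,\infty)$ on $(0,1]$ and $(-\infty,-K_c]$ on $[-1,0)$. Thus, for real $k$, the function $D+k$ has no zero in the closed disc exactly when $0<k<K_c$. This proves (i).

Substituting $\varphi+(-1)^n\xi$ in (7) gives $K\sin\varphi\cos\xi=F$ and $K\cos\varphi\sin\xi=K_c\xi$, which yield (8). Monotonicity follows from $F=\cos\xi\,(K^2-K_c^2\xi^2/\sin^2\xi)^{1/2}$.

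On the cycle, $K\cos x_n=A-(-1)^nB$. So $\zeta=z^{-2}$ is a multiplier exactly when
$$\chi(z):=(D(z)+A)(D(-z)+A)-B^2=0.$$
Take $z=e^{i\theta}$ with $0<\theta<\pi/2$. Let $\langle t\rangle_z$ be the mean of $t$ for the weight $|1-tz|^{-2}d\nu$. Direct calculation gives
$$\operatorname{Re}D(\pm z)/b(\pm z)=\pm\cos\theta-1/\langle t\rangle_{\pm z}.$$
The ratio $|1-tz|/|1+tz|$ decreases in $t$, so $\langle t\rangle_z\ge\langle t\rangle_{-z}$. Also $b(z)\le b(-z)$ and $A>0$. Therefore
$$\frac{\operatorname{Re}D(z)+A}{b(z)}>\frac{\operatorname{Re}D(-z)+A}{b(-z)},$$
which says that $\operatorname{Im}\chi(z)>0$.

By symmetry, $\chi$ can vanish on the circle only at $\pm1,\pm i$. There $\chi(\pm1)=A(A-K_c)-B^2<0$ and $\chi(\pm i)=|D(i)+A|^2-B^2$.

If $\chi(i)>0$, decrease $B$ to zero at fixed $A$. No zero of $z^2\chi$ crosses the circle, and at $B=0$ there is none in the disc because $0<A<K_c$. If $\chi(i)\le0$, there is a zero on the imaginary axis, since $\chi(iy)\to+\infty$ as $y\to0$. This proves (ii).

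For small $\xi$ we have $B<|\operatorname{Im}D(i)|$. At $\xi=\pi/3$, we have $B^2\ge\frac{11\pi^2}{144}K_c^2>\frac34K_c^2$ and $0.60<A/K_c<0.61$. Compare
$$-D(i)=2\Gamma\int\frac{1+it}{1+t^2}d\nu\qquad\text{with}\qquad K_c=4\Gamma\int\frac{d\nu}{1+t}.$$
The real part of $-D(i)/K_c$ lies in $[0.5,0.61]$ and its imaginary part in $[0,0.5]$. Hence $\chi(i)<0$ at $\xi=\pi/3$. The first zero of $\chi(i)$ as a function of $\xi$ defines $F_2$. ∎

### C. The map with a slowly varying torque

A stable cycle of any period is followed for as long as it remains stable.

**Lemma 2.** *Let $Y_n(F)$ be a smooth family of stable cycles over a compact interval, and let $W>0$. There are $\rho,T_0,C$ with the following property.*

*Suppose that $(Dx)_n+K\sin x_n=F_n$ on $[n',n'']$, with $F_n$ in that interval and $|\Delta F_n|\le\epsilon\le\rho$. Put $F_n=F_{n'}$ for $n<n'$, and $w_n=x_n-Y_n(F_n)$. If $|w_n|\le W$ for $n\le n'$ and $|w_n|\le\rho$ on $[n'-T_0,n']$, then*
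$$|w_n|\le C\big(\epsilon+(1+n-n')^{-\gamma}\big)\qquad\text{on }[n',n''].$$

*Proof.* Choose $T_0$ with $WT_0^{-\alpha}\le\rho$, and replace $w$ by zero before $n'$. Freezing the coefficients at time $n$ gives, for $k<n$,
$$(Dw)_k+K\cos Y_k(F_n)\,w_k=r_k+r'_k+O\big(w_k^2+\epsilon(n-k)|w_k|\big).\tag{9}$$
Here $r_k$ is the residual of the sequence $Y_k(F_k)$. It is $O(\epsilon)$ because $\sum jd_j<\infty$. The term $r'_k$ comes from the discarded past. It vanishes for $k<n'-1$ and otherwise satisfies
$$|r'_k|\le C\min\{\rho,\ W(2+k-n')^{-\alpha}\}.$$

Shift the left side of (9) by one step and group the times into periods. It becomes a matrix power series whose constant term is triangular with diagonal $\Gamma$. By stability, the series is invertible on the closed disc. The Wiener lemma thus expresses $w_n$ as a sum of the right sides, with coefficients $g_{nk}$ satisfying $\sum_k(1+n-k)^\gamma|g_{nk}|\le C$.

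For small $\rho$, induction first gives $|w_n|\le C\rho$. Then $w_k^2\le C\rho|w_k|$. A second induction gives the stated bound, because its value at $k$ is at most $(1+n-k)^\gamma$ times its value at $n$. ∎

Near the fixed point, including at the doubling threshold, the dynamics reduces to one dimension. Define
$$K_{\rm eff}(\xi,F)=\frac{\sin\xi}{\xi}\sqrt{K^2-F^2/\cos^2\xi},\qquad\Lambda=\mathcal K^{-1}\circ K_{\rm eff},$$
for $|\xi|\le\eta$ and $|F|\le F_1+\eta$, with $\eta$ small. Then $\Lambda(0,F)>1$ for $|F|<F_1$, and $\Lambda(\xi_+(F),F)=1$. Moreover,
$$\Lambda-1=a_1(F_1-F)-a_2\xi^2+O\big((F_1-F)^2+\xi^4\big),\qquad a_1,a_2>0.\tag{10}$$

**Lemma 3.** *Let $|y_k|\le2\pi$ for $k<n'$. For $n'\le k\le n+1$, suppose that*
$$y_k=\varphi(\xi_k,h_k)+(-1)^k\xi_k,\qquad|\xi_k|\le\eta,\qquad|h_k|\le F_1+\eta.$$
*If $Dy+K\sin y=h$ on $[n',n]$, then $\xi_{n+1}=\Lambda(\xi_n,h_n)\xi_n+E_n$ with*
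$$|E_n|\le C\sum_{k=n'}^n\frac{|\Delta(\xi^2)_k|+|\Delta h_k|}{(1+n-k)^\gamma}+\frac C{(1+n-n')^\gamma}.\tag{11}$$

*Proof.* Write $v_k=(-1)^k\xi_k$, $\varphi_k=\varphi(\xi_k,h_k)$ and $K_k=K_{\rm eff}(\xi_k,h_k)$. The addition formula gives exactly $K\sin y_k-h_k=K_kv_k$. Before $n'$, extend $v$ by zero and $\varphi_k,K_k$ as constants. Then
$$(Dv)_k+K_nv_k=(K_n-K_k)v_k-(D\varphi)_k+O\big((2+k-n')^{-\alpha}\big)$$
for $n'-1\le k\le n$, and the left side vanishes earlier.

Apply $\mathcal E_\lambda^{-1}$ with $\lambda=\Lambda(\xi_n,h_n)$, and evaluate at $k=n$. By (6), the left side becomes $v_{n+1}+\lambda v_n=\pm E_n$.

Both $\varphi$ and $K_{\rm eff}$ are smooth functions of $(\xi^2,F)$. Also, $D\varphi$ is a convolution of $\Delta\varphi$ with coefficients $O(j^{-\alpha})$. The coefficients of $\mathcal E_\lambda^{-1}$ have absolute tail sums $O(j^{-\gamma})$. These three facts give (11). ∎

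## IV. CBTT and weak chaos

### A. The hidden parameter

We call $[s,s']$, with $s\ge1$, a *trap* of velocity $v$ and width $W$ if
$$|x_n-x_s-v(n-s)|\le W\qquad(s\le n\le s').$$
Its *torque* is defined by $F_n=-f_n$ for $n<s$, by $F_s=-f_s+\Gamma(\Delta x_s-v)$, and by
$$F_n=\sum_{j\ge1}q_jF_{n-j}\qquad(n>s).\tag{12}$$
Given $v$, the entire course of the torque is therefore fixed at the moment of capture. Each later value is a weighted average of the values up to time $s$.

**Theorem 1.** *Let $1<\alpha<2$ and $K>0$, and consider any trajectory of (1).*

*(a) Narrow bands are traps. Suppose that on $[s,s']$ the point $x_n\bmod2\pi$ stays within $\delta<\pi/(4+2K/\Gamma)$ of an $m$-periodic sequence. There are $T_1,W$, depending only on $\alpha,K,m,\delta,p_0$, such that $[s+T_1,s']$ is a trap of width $W$ whenever $s'-s\ge2T_1$. Its velocity lies in $2\pi\mathbb Z/m$.*

*For any trap $[s,s']$, put $M=K+\Gamma W+|p_0|/s$. The following hold, with constants depending only on $\alpha$ and $r$.*

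*(b) Let $\tilde x$ equal $x$ from time $s$ on, and equal $x_s+v(n-s)$ earlier. Then, exactly,*
$$(D\tilde x)_n+K\sin\tilde x_n=F_n\qquad(n\ge s).$$

*(c) The torque is slow and eventually decays. For $\tau\ge1$ and $r\ge0$,*
$$|\Delta^rF_{s+\tau}|\le C_rM\tau^{-r},\qquad|F_{s+\tau}|\le CM(s/\tau)^\beta.$$

*(d) The torque is observable. For $s<n<n+\ell\le s'$,*
$$\Big|\frac{p_n-p_{n+\ell}}\ell-F_n\Big|\le\frac{4\Gamma W}\ell+\frac{CM\ell}{n-s}.$$

*Proof.* (a) Let $\nabla x_n=x_{n+m}-x_n$ and $M_0=\max(K,|p_0|)$. Lift the periodic sequence to $X_n$ with $|x_n-X_n|\le\delta$. Then $\nabla X_n\in2\pi\mathbb Z$ and $|\nabla f_n|\le2K\delta$ inside the window. By (2),
$$|\Delta^2\nabla X_{n-1}|\le8\delta+(4K\delta+2M_0V_{n-s+1})/\Gamma.$$
After a bounded time this is less than $2\pi$, so the left side vanishes. From then on, $\Delta\nabla X=2\pi l$ for a fixed integer $l$.

The sums $\bar f_n=f_n+\dots+f_{n+m-1}$ satisfy
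$$\bar f_n-\sum_jq_j\bar f_{n-j}=\Gamma\Delta\nabla x_{n-1}.$$
If $l\ne0$, the right side has a fixed sign and modulus at least $\pi\Gamma$. After $\tau$ further steps,
$$|\bar f_n|\ge\pi\Gamma\sum_{j<\tau}u_j-mM_0.$$
Since $\sum u_j=\infty$, this contradicts $|\bar f_n|\le mM_0$ within a bounded time.

Hence $l=0$, and $X_n-vn$ is $m$-periodic for some $v\in2\pi\mathbb Z/m$. Its oscillation is bounded because $|\Delta^2x|\le2M_0/\Gamma$.

(b) Now let $X$ equal $x$ up to time $s$ and equal $x_s+v(n-s)$ afterwards. By (2) and (4), $F=-DX$. The sequence $\tilde x-(x-X)$ is affine, so $D\tilde x=f+F$.

(c) Solving (12) gives
$$F_{s+\tau}=\sum_{i=1}^\tau u_{\tau-i}\psi_i,\qquad\psi_i=\sum_{k=0}^sq_{s+i-k}F_k.$$
Since $|\Delta^rq_j|\le C_rj^{\beta-2-r}$, we have $|\Delta^r\psi_i|\le C_rMi^{\beta-1-r}$ and $|\psi_i|\le CMs\,i^{\beta-2}$.

Split $\psi$ by a smooth cutoff into parts supported in $i\le2\tau/3$ and in $i\ge\tau/3$. Let the differences act on $u$ in the first part and on $\psi$ in the second. By (3), each part contributes $O(M\tau^{-r})$.

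For $\tau\ge s$ and $r=0$, the two bounds on $\psi$ show that the parts are $O(M(s/\tau)^\beta)$ and $O(Ms/\tau)$. For $\tau<s$, the second estimate in (c) follows from the first.

(d) With $y=x-X$, part (b) gives $p_k-p_{k+1}=F_k-(Dy)_k$. Moreover,
$$(Dy)_k=\Gamma\,\Delta\Big(y_k-\sum_{j\ge1}\omega_jy_{k-j}\Big),\qquad\omega_j=u_{j-1}-u_j.$$
The $\omega_j$ are positive and sum to one. The sum of $(Dy)_k$ over the window therefore telescopes to at most $4\Gamma W$ in modulus. Now apply (c) with $r=1$. ∎

Thus, after $\tau$ steps in a trap, the trajectory obeys the frozen map with a parameter that changes by $O(1/\tau)$ per step. Taking $\ell\approx\sqrt\tau$ in (d) measures that parameter with error $O(\tau^{-1/2})$. The estimator is simply the window average of $K\sin x_n$. By Lemma 2, a trajectory that has settled on a stable cycle late in a trap stays on it until $F_n$ approaches an end of the cycle's stability interval.

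### B. Trajectories that bifurcate

We say that $(\alpha,K)$ is *admissible* if $K>\pi a$ and there are $F_0\ge0$ and $-\frac\pi2<y_-<0<y_+<\frac\pi2$ such that
$$\begin{gathered}2\pi\Gamma-K<F_0<K-\Gamma(\tfrac\pi2-y_-),\qquad K\cos y_\pm>2a,\\ K\sin y_-+\Gamma(y_+-y_-)+(a-\Gamma)(\pi-y_-)<F_0<K\sin y_+-a(y_+-y_-).\end{gathered}\tag{13}$$
These inequalities imply $F_0<F_1$. They hold in the following two cases.

- For every $\alpha$ and $K\ge7\Gamma$, and hence for $K\ge7$, take $(F_0,y_-,y_+)=(0,-0.9,0.4)$ and use $a<2\Gamma$.
- At $(1.65,4.5)$, where $\Gamma=0.900\ldots$ and $a=1.412\ldots$, take $(F_0,y_-,y_+)=(1.25,-0.5,0.8)$. To two decimals, (13) reads $1.16<1.25<2.64$, $\ 3.14>2.82$ and $0.88<1.25<1.39$. Also $\pi a<4.44$.

For $\kappa>F_0/(1-\beta)$ and $t\ge1$, define the profile
$$\Phi(t)=F_0+\frac{\sin\pi\beta}\pi\Big[\kappa\frac{(t-1)^{1-\beta}}t-F_0\int_0^{t-1}\frac{w^{-\beta}dw}{1+w}\Big].\tag{14}$$
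Its derivative is a positive constant times $(t-1)^{-\beta}t^{-2}[\kappa-(\beta\kappa+F_0)t]$. So $\Phi$ has a nondegenerate maximum at $t_*=\kappa/(\beta\kappa+F_0)$ and then decreases to $0$. As $\kappa$ grows, this maximum increases continuously from $F_0$ to infinity. When $\Phi(t_*)\ge F_1$, define $t_j\ge t_*$ by $\Phi(t_j)=F_j$ for $j=1,2$.

**Theorem 2.** *Let $(\alpha,K)$ be admissible, let $\kappa$ satisfy $F_1\le\Phi(t_*)<K$, and fix $1<t'<t_*$. For every large integer $L$ there is an interval of initial momenta $p_0=-\kappa L+o(L)$, of positive length, whose trajectories behave as follows. They are trapped before time $t'L$, with velocity in $2\pi\mathbb Z$ and torque $\Phi(n/L)+o(1)$.*

*(a) If $\Phi(t_*)>F_1$, then, uniformly for $n/L$ in compact subsets of $[t',t_1)$,*
$$x_n=\arcsin\big(\Phi(n/L)/K\big)+o(1)\pmod{2\pi}.$$
*In particular, they follow a stable fixed point for a time proportional to $L$.*

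*(b) If $\Phi(t_*)=F_1$, then, uniformly for $t=n/L$ in compact subsets of $[t',t_2)$,*
$$x_n=\varphi\big(\xi(t),\Phi(t)\big)+(-1)^n\xi(t)+o(1)\pmod{2\pi},\qquad\xi(t)=\begin{cases}0,&t\le t_*,\\ \xi_+(\Phi(t)),&t>t_*.\end{cases}$$
*The period therefore doubles at time $t_*L$, and the stable two-cycle is followed up to its own doubling threshold. For any prescribed $N>0$, the interval can be chosen so that the fixed point is stable for $(2N+o(1))L^{2/3}$ steps just before the splitting.*

For example, when $F_0=0$ the doubling in (b) occurs at $n\sim L/(\alpha-1)$.

The proof first prescribes the number of turns made at each step, in the spirit of the anti-integrable limit [12]. It then finds true trajectories with these turn numbers and follows them through the bifurcation.

*Proof.* Fix $\epsilon>0$ so small that $\sqrt\epsilon$ is negligible against the margins in (13). Choose $\delta>0$ with $1+7\delta<t'$ and $|\Phi-F_0|<\epsilon/2$ on $[1,1+7\delta]$. Put $n_j=\lfloor(1+j\delta)L\rfloor$.

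**Step 1: the turn numbers.** Take $P\in2\pi\Gamma\mathbb Z$ with $P/L\to\kappa$, and integers $k_n\ge0$ to be chosen. Define integers $I_n$ by $I_n=0$ for $n\le0$, $I_1=-P/(2\pi\Gamma)$, and $\Delta^2I_{n-1}=k_n$ for $n\ge1$. The sequence $h=-2\pi DI$ satisfies
$$h_0=P,\qquad h_n=\sum_{j=1}^nq_jh_{n-j}-2\pi\Gamma k_n.\tag{15}$$
In terms of $y=x-2\pi I$, the RLFSM is exactly
$$(Dy)_n+K\sin y_n=h_n\quad(n\ge1),\qquad y_n=0\quad(n\le0),\tag{16}$$
with $p_0=\Gamma y_1-P$.

For $1\le n\le L$, let $k_n$ be the least nonnegative integer that makes $h_n\le F_0$. For now, put $k_n=0$ after $L$.

Let $g_n=Pq_n-F_0V_n$. Because $q_n/V_n\sim(1-\beta)/n$, for large $L$ we have $0\le g_n\le CLn^{\beta-2}$ on $[1,L]$. On that interval, $e_n=F_0-h_n$ obeys
$$e_n=\sum_{j<n}q_je_{n-j}-g_n+2\pi\Gamma k_n,$$
and induction gives $0\le e_n<2\pi\Gamma$. Set $\theta_n=\sum_{i=1}^n(k_i-g_i/2\pi\Gamma)$, with $\theta_n=0$ for $n\le0$. Solving the recursion gives
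$$\frac{e_n}{2\pi\Gamma}=\sum_{j\ge1}\omega_j(\theta_n-\theta_{n-j}).\tag{17}$$
In particular, $\theta_n\ge0$ by induction.

We claim that $\max_{n\le L}\theta_n=o(L^\beta)$. Suppose the maximum is positive, and let $n$ be the first time at which it is attained. Then $k_n\ge1$. All terms in (17) are nonnegative, their sum is less than $1$, and those with $j\ge n$ add up to $u_{n-1}\theta_n$.

Fix $\vartheta$ with $1/(2-\beta)<\vartheta<1$. If $n\le L^\vartheta$, then $\theta_n<1/u_{n-1}=o(L^\beta)$. Otherwise $g_{n-j}\to0$ for each fixed $j$, so $\theta_n-\theta_{n-j}\ge1-o(1)$ for each fixed $j\ge1$. Since $\sum\omega_j=1$, this forces $u_{n-1}\theta_n=o(1)$. The claim follows.

Let $h^*_0=P$, let $h^*=F_0$ on $[1,L]$, and continue $h^*$ by (15) with $k_n=0$. For $n>L$,
$$h_n^*=F_0+\sum_{i=L+1}^nu_{n-i}g_i.$$
By (3), this converges locally uniformly in $t=n/L\ge1$ to
$$F_0+\frac{\sin\pi\beta}\pi\int_1^t(t-\sigma)^{-\beta}\sigma^{\beta-2}\big[(1-\beta)\kappa-F_0\sigma\big]d\sigma.$$
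The substitution $w=(t-\sigma)/\sigma$ shows that this is $\Phi(t)$.

After time $L$, the difference $e=h^*-h$ is an average of its earlier values. It also satisfies (17) with $\theta_n=\theta_L$. Hence $0\le e_n<2\pi\Gamma$, and $e_n\le2\pi\Gamma u_{n-L}\max\theta=o(1)$ for $n\ge n_1$.

In case (b) we also tune the maximum of $h$ on $[n_3,t_2L]$ to the target
$$F_1+\varkappa N^2L^{-2/3},\qquad\varkappa=\tfrac12|\Phi''(t_*)|.$$
Let $P/L$ approach $\kappa$ from above so slowly that $\eta_L=\max h-F_1$ satisfies $\eta_L\to0$ and $\eta_LL^{\beta/2}\to\infty$. Set $k_n=1$ at the times $n_1+j\lceil L^{1-\beta}\rceil$, $j=1,\dots,R$. Each of these changes lowers $h$ on $[n_3,t_2L]$ by an amount $\asymp L^{-\beta}$. Stop at the last $R$ for which the maximum is still above the target. Then $R\asymp\eta_LL^\beta\to\infty$, and the remaining excess is $O(L^{-\beta})$.

Next, delay these $R$ times together, one step at a time. Each step changes the maximum by $O(RL^{-1-\beta})=o(1/L)$. A delay of $\delta L$ lowers it by at least $cRL^{-\beta}$. So some delay reaches the target within $o(1/L)$.

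Since $\sum_{j\le R}(jL^{1-\beta})^{-\beta}=O(\eta_L^{1-\beta})$, the tuning lowers $h$ by at most $2\pi\Gamma+o(1)$ at any time. From $n_3$ on, it lowers $h$ by $o(1)$.

In both cases we now have, for large $L$,
$$F_0-2\pi\Gamma-\epsilon<h_n<F_0+\epsilon\ \text{ on }[1,n_7],\qquad|h_n-F_0|<\epsilon\ \text{ on }[n_3,n_7].\tag{18}$$
All $k_n$ vanish after $(1+\frac52\delta)L$. The proof of Theorem 1(c) therefore gives $\Delta^rh_n=O(L^{-r})$ for $n\ge n_3$. Interpolating with the uniform convergence, we obtain
$$L^r\Delta^rh_n=\Phi^{(r)}(n/L)+o(1)\qquad(r=0,1,2;\ n_3\le n\le CL).\tag{19}$$

**Step 2: capture.** Say that an interval of values of $y_1$ *covers* $J_1,\dots,J_n$ if $y_k\in J_k$ for all $k\le n$ and $y_n$ takes every value in $J_n$. Suppose that the two endpoints of $J_n$ always send $y_{n+1}$ to opposite sides of $J_{n+1}$. Then, by continuity, a subinterval covers $J_1,\dots,J_{n+1}$.

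The expression $\Psi_n=(Dy)_n+K\sin y_n-h_n$ increases with $y_{n+1}$. It therefore suffices that $\Psi_n$ have opposite strict signs at the two endpoints of $J_n$, for all values of the other $y_k\in J_k$.

For $n<n_4$, take $J_n=[\pi/2,\bar y_n]$. Here $\bar y_n=3\pi/2$ up to $n_3$, and it then decreases linearly to $\pi+\sqrt\epsilon$. Positivity of the $d_j$, together with (13) and (18), gives
$$\begin{aligned}y_n=\pi/2:&\quad\Psi_n\ge K-\Gamma(\pi/2-y_-)-h_n-o(1)>0,\\ y_n=\bar y_n:&\quad\Psi_n\le K\sin\bar y_n-h_n+O(1/L)<0.\end{aligned}$$
In the first line, the zero prehistory costs at most $(a-\Gamma)\pi/2<\Gamma\pi/2$. It costs only $o(1)$ at $n=n_4-1$, the one time at which $y_{n+1}$ can be below $\pi/2$.

For $n_4\le n\le n_6$, put $Y_n=\arcsin(h_n/K)$, extended as a constant before $n_4$. With $\tau=1+n-n_4$ and $\rho_n=R_1/\tau$, take
$$J_n=[y_-,y_+]\cap[Y_n-\rho_n,Y_n+\rho_n].$$
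All earlier values are at least $y_-$, and their average with weights $d_j$ is at most $\pi+\sqrt\epsilon+O(1/L)$. The second line of (13) therefore gives $\pm\Psi_n>0$ at an endpoint $y_\pm$.

An endpoint $Y_n\pm\rho_n$ can occur only if $\tau\ge R_1/\pi$. Use $\rho_{n-j}\le\rho_n(1+2j/\tau)$ for $j\le\tau/2$. The remaining lags contribute $O(\tau^{-\alpha})$, and $DY=O(1/L)$. Consequently
$$\pm\Psi_n\ge\big(K\min(\cos y_-,\cos y_+)-2a-C/R_1\big)\rho_n>0$$
for large $R_1$. So some interval covers $J_1,\dots,J_{n_6}$.

**Step 3: approach to the threshold.** Use the coordinate $\xi$ of Lemma 3 with $n'=n_5$. On $[n_5,n_6]$ we have $\xi=O(R_1/L)$.

Let $n\ge n_6$, and suppose that $|\xi_k|\le\rho$ for $n_5\le k\le n$, with $\rho\ge1/L$ small. Equation (16) gives $|\xi_{n+1}|\le C\rho$, so the lemma applies. Put
$$G_n=\max_{n_6\le k\le n}\big|(\Lambda(\xi_k,h_k)-1)\xi_k\big|.$$
Taking maxima in (11) gives $\max|\Delta\xi_k|\le C(G_n+R_1/L)$. Substituting this back and using (19),
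$$|E_n|\le C\rho\,(G_n+R_1/L)+\big(C|\Phi'(n/L)|+o(1)\big)/L.\tag{20}$$

Let $\mu_n=F_1-h_n$. We continue the covering with the intervals $|\xi_n|\le\rho'_n=R_2/(L\mu_n)$, up to a time $\bar n$.

- In case (a), $\bar n$ is the last time before the first crossing of $F_1$ at which $\mu_n\ge S_1L^{-1/2}$.
- In case (b), $\bar n=n_*-\lfloor S_1L^{2/3}\rfloor$, where $n_*$ maximizes $h$ on $[n_3,t_2L]$ and $S_1\ge2N$. Here $\mu_n\asymp((n_*-n)/L)^2$ on $[n_6,\bar n]$.

In both cases, (19) gives, on $[n_6,\bar n]$,
$$|\Delta\mu_n|\le CS_1^{-2}\mu_n^2,\qquad\rho_n'^{\,2}\le\big(CR_2^2S_1^{-6}+o(1)\big)\mu_n.$$
For $S_1$ large compared with $R_2$, it follows that $\Lambda-1\asymp\mu_n$ in these intervals. Then $G_n\le CR_2/L$. Since $\max\rho'_n\to0$, (20) gives $|E_n|\le C/L$ for large $L$, with $C$ independent of $R_1,R_2,S_1$.

At the endpoints $\xi_n=\pm\rho'_n$ we thus have
$$\pm\xi_{n+1}\ge\rho'_n+\frac{cR_2-C}L,\qquad\text{while}\qquad\rho'_{n+1}\le\rho'_n+\frac{CR_2}{S_1^2L}.$$
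Choose $R_2$ large, then $S_1$ large, and then $R_1$ so large that the first of these intervals lies in $J_{n_6}$. The covering continues up to $\bar n$.

The interval in the theorem is a subinterval on which $\rho'_{\bar n}/2\le\xi_{\bar n}\le\rho'_{\bar n}$. No further selection is made.

**Step 4: case (a).** Let $\rho=L^{-1/5}$, and take $\eta<\Phi(t_*)-F_1$ small. Until $h_n$ reaches $F_1+\eta$, the quantity $\epsilon_n=\rho^2+\max(h_n-F_1,0)$ is nondecreasing.

For $n\ge\bar n$, (10) gives $\Lambda(\pm\rho,h_n)\le1-c\epsilon_n$. As long as $|\xi|\le\rho$, we also have $G_n\le C\rho\epsilon_n$, and so $E_n=o(\rho\epsilon_n)$. The map $\xi\mapsto\Lambda\xi$ is increasing near zero. Hence $|\xi_n|\le\rho$ persists until $h_n$ reaches $F_1+\eta$. Lemma 2 and Proposition 1(i) then prove (a).

**Step 5: case (b).** Write $n=n_*+\sigma L^{2/3}$ and $\xi_n=L^{-1/3}Z_n$. For bounded $\sigma$,
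$$h_n=F_1+L^{-2/3}\big(\varkappa(N^2-\sigma^2)+o(1)\big),$$
which gives the stated length of the stable stage.

While $Z_n$ is bounded, (20) gives $E_n=o(1/L)$, because $\Phi'(t_*)=0$. By (10) and Gronwall's inequality, $Z_n$ follows, up to $o(1)$ on bounded intervals of $\sigma$, a solution of
$$Z'=Z\big(a_1\varkappa(\sigma^2-N^2)-a_2Z^2\big).$$
The initial values at $\sigma=-S_1$ lie in a compact subset of $(0,\infty)$. The equation for $Z^{-2}$ is linear, and it gives $Z^2\sim a_1\varkappa\sigma^2/a_2$ as $\sigma\to\infty$. So at a large fixed $\sigma=S_2$, the trajectory lies in the band
$$\tfrac12\xi_+(h_n)\le\xi_n\le\tfrac32\xi_+(h_n).$$

We show that it stays there while $\xi_+\le\rho_0$, for a small constant $\rho_0$. In this range $\xi_+\asymp(n-n_*)/L$ is increasing, $\Delta\xi_+=O(1/L)$, and $\xi_+^3\ge cS_2^3/L$. The increasing map $\xi\mapsto\Lambda\xi$ moves each edge of the band inward by at least $c\xi_+^3$. By (20),
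$$|E_n|\le C\rho_0(\xi_+^3+C_1/L)+C/L,$$
where only $C_1$ depends on $S_2$. Choosing $S_2$ large and then $\rho_0$ small makes the band invariant.

It remains to show that the trajectory converges to the branch. Fix $t>t_*$ with $\bar\xi=\xi_+(\Phi(t))<\rho_0$. Let $U_0$ and $U_1$ be the upper limits of $|\xi_n-\xi_+(h_n)|$ and $|\Delta\xi_n|$, taken as $L\to\infty$ and $n/L\to t$ over all our trajectories.

In the band, $(\Lambda-1)\xi$ equals $\xi_+-\xi$ times a factor $\asymp\xi_+^2$. The kernel in (11) is summable, so $\limsup|E_n|\le C\rho_0U_1$. Therefore
$$U_1\le C\bar\xi^2U_0+C\rho_0U_1,\qquad U_0\le(1-c\bar\xi^2)U_0+C\rho_0U_1.$$
For small $\rho_0$ these inequalities force $U_0=0$. Lemma 2 and Proposition 1(iii) now carry the trajectory to any $t<t_2$. Uniformity near $t_*$ follows from the bounds on $\xi$ above.

Finally, in both cases $y$ is bounded and $I$ is affine after $n_3$. So the trajectory is trapped from $s=n_3$, with velocity in $2\pi\mathbb Z$. The sequence $X$ in the proof of Theorem 1(b) differs from $2\pi I$ by a bounded sequence that is constant after $s$. Hence $F_n-h_n=O((n-s)^{-\alpha})$, which identifies the torque. ∎

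### C. The quantifiers in a trap

**Theorem 3.** *Take a trajectory from Theorem 2, reduced modulo $2\pi$ to $[-\pi,\pi)$. Consider a window of fixed length $T$ starting at time $n$, and let $L\to\infty$ with $n/L\to t$.*

*(i) In case (b), if $t_*<t<t_2$, then $H\to0$ and eventually $S_{\rm RT}=0$.*

*(ii) In case (a), if $t>t'$, $\Phi(t)>F_1$ and $t\ne t_*$, then $H\to H_T$ and eventually $S_{\rm RT}=0$.*

*Proof.* In (i), the signal converges to an alternating one, and Section II applies.

In (ii), put $Y_n=\arcsin(h_n/K)$ and $w=y-Y$. Lemma 2 gives $w=O(1/L)$ for $n/L$ near $t$. Apply (9) again, starting in this neighborhood at a distance $\asymp L$ before the window.

The last error term in (9) now contributes $O(L^{-2})$, and the discarded past contributes $O(L^{-\gamma})$. The residual is $r=-DY$. We have $\Delta^2Y=O(L^{-2})$, except for one term $O(1/L)$ at the starting time. By (3), $r=O(L^{-\alpha})$ at distances $\asymp L$ from that time, and $r=O(1/L)$ everywhere. Hence $w=O(L^{-\gamma})=o(1/L)$ in the window.

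By (19), $L(y_{n+j}-y_n)$ therefore converges to a nonzero multiple of $j$. Section II applies again. ∎

Part (i) proves, for these trajectories, the drop of both quantifiers to zero that Ref. [6] reports in periodic stages. Part (ii) shows that a high Hurst exponent does not imply chaos: the drift of the torque gives $H\approx1$ on a stable fixed point. The example in Section II B likewise shows that an intermediate value of $S_{\rm RT}$ does not imply weak chaos.

The formulas also give a prediction at $(\alpha,K)=(1.65,4.5)$. Approximate evaluation by hand gives $K_c\approx2.633$ and $D(i)\approx-1.479-0.543i$, so $F_1\approx3.65$ and $F_2\approx3.41$. The branch (8) continues slightly past $\xi=\pi/2$, where its two points are about $\pi$ apart. The conditions $\chi(1)<0<\chi(i)$ remain necessary for stability there, and they give approximately $0.03<|F|<0.09$, with the multiplier $-1$ at the lower end. By Theorem 1(d), a long stable stage on that part of the branch must have a momentum drift per step in this range. We have not compared this prediction with data.

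## V. Conclusions

We have shown that the trappings of the RLFSM are governed by a hidden torque. It is determined by the history before capture, varies slowly, and equals the mean rate of decrease of the momentum up to an explicit error. This holds for every order $1<\alpha<2$ and every $K$. A cascade along one trajectory is thus a passage through the frozen family (7), and the torque locates the trajectory within that family.

We have also constructed intervals of initial conditions whose trajectories double their period in time, with an explicit limiting shape. The construction covers all orders when $K\ge7$, as well as the parameters of Ref. [6].

Two questions remain open. First, our trajectories start from large, specially selected momenta, and we do not estimate how often a typical chaotic orbit is captured. Second, we have not proved passage through the later doublings. In maps without memory, a slow sweep delays such doublings [13], so their times may differ from the times at which the torque crosses the frozen thresholds.
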